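\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}

\title[The $p$-adic Duffin--Schaeffer theorem]{The $p$-adic Duffin--Schaeffer theorem:\\ unrestricted counting and division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes reduced the $p$-adic Duffin--Schaeffer Conjecture to a variance estimate over the reals, and asked when the number of successful denominators obeys an almost sure asymptotic formula. We prove that it always does, including the range in which balls with the same denominator overlap. We also replace $\Q$ by a finite dimensional algebra, in which denominators are one-sided ideals. The $p$-adic Duffin--Schaeffer law holds in every division algebra, with an asymptotic formula and a power saving, and it fails in every other algebra. For approximation at the infinite place and any finite set of primes we obtain a square root error term, up to a power of the logarithm. In particular the Duffin--Schaeffer Conjecture is true for the Hurwitz quaternions.
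\end{abstract}

\maketitle

\section{Introduction}
We write $\varphi$ for Euler's function, $(m,n)$ and $[m,n]$ for the greatest common divisor and least common multiple, $\lambda$ for Lebesgue measure, and $\mu_p$ for Haar probability measure on $\Z_p$. The letter $p$ denotes a prime. Constants in almost sure estimates may depend on the point.

Duffin and Schaeffer conjectured that if $\sum\varphi(n)\psi(n)$ diverges then almost every real $x$ satisfies $|x-a/n|\le\psi(n)$ for infinitely many reduced fractions $a/n$. This was proved by Koukoulopoulos and Maynard \cite{KM}. For $\psi(n)\le 1/2n$ an asymptotic formula for the number of solutions was found by Aistleitner, Borda and Hauke \cite{ABH}. Koukoulopoulos, Maynard and Yang \cite{KMY} reduced the error to the power $1/2+\eps$ of the main term.

In the $p$-adic problem, as formulated by Haynes \cite{Haynes}, a function $\psi:\N\to[0,\infty)$ determines the sets
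\[\E_n=\bigcup_{\substack{|a|\le n\\ (a,n)=1}}\{x\in\Z_p:|x-a/n|_p\le\psi(n)\}.\]
Put $M(N,x)=\#\{n\le N:x\in\E_n\}$. Assuming quasi-independence on average for the real problem, Haynes showed \cite[Theorem 2]{Haynes} that $M(N,x)\to\infty$ almost everywhere whenever $\sum\mu_p(\E_n)$ diverges. Kristensen and Laursen \cite{KL} deduced the assumption from \cite{KM}. Haynes also asked \cite[Section 7, Problem (ii)]{Haynes} for which $\psi$ there is an asymptotic formula for $M(N,x)$. Our first theorem says that no condition is needed.

\begin{theorem}\label{thm1}
Let $\psi:\N\to[0,\infty)$ be any function for which $\Psi(N)=\sum_{n\le N}\mu_p(\E_n)$ tends to infinity. Then $M(N,x)\sim\Psi(N)$ for almost all $x\in\Z_p$. If $\psi(n)<1/2n$ for all $n$ then the error is $O(\Psi(N)^{1/2}(\log\Psi(N))^5)$.
\end{theorem}

When $\psi(n)\ge1/2n$ the balls which make up $\E_n$ can coincide. Then $M(N,x)$ is no longer a count of fractions, and we need correlations of all orders.

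Next we determine which algebras can take the place of $\Q$. Let $D$ be an associative $\Q$-algebra with identity, of finite dimension $d\ge1$, and let $\OO$ be an order in $D$. The \emph{denominator} of $\gamma\in D$ is the right ideal
\[\n(\gamma)=\{b\in\OO:\gamma b\in\OO\}.\]
For a right ideal $\n$ of finite index $N\n$, let $\varphi(\n)$ be the number of $\gamma\in D/\OO$ with denominator $\n$. On $D_\infty=D\otimes\R$ we fix any Euclidean norm $\|\cdot\|$, and we normalize $\lambda$ so that $\OO$ has covolume one. On $\OO_p=\OO\otimes\Z_p\cong\Z_p^d$ we use the sup-norm $|\cdot|_p$ and Haar probability measure. A \emph{$p$-adic radius function} is a map $\n\mapsto\psi(\n)\in\{0,1,p^{-1},p^{-2},\ldots\}$ which vanishes when $p\mid N\n$. The condition $|a|\le n$ is replaced by $\gamma\in\Omega$, where $\Omega\subset D_\infty$ is a fixed bounded convex set with non-empty interior. Thus we set
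\begin{gather*}
\NN(N,x)=\#\{\gamma\in D\cap\Omega:N\n(\gamma)\le N,\ |x-\gamma|_p\le\psi(\n(\gamma))\},\\
\Psi(N)=\lambda(\Omega)\sum_{N\n\le N}\varphi(\n)\psi(\n)^d.
\end{gather*}

\begin{theorem}\label{thm2}
\textup{(i)} Let $D$ be a division algebra, $\OO$ a maximal order, and $\psi$ any $p$-adic radius function. If $\Psi(N)\to\infty$ then for almost all $x\in\OO_p$
\[\NN(N,x)=\Psi(N)+O\big(\Psi(N)^{d/(d+1)}(\log\Psi(N))^5\big).\]
\textup{(ii)} If $D$ is not a division algebra then there is a $\psi$ for which $\Psi(N)\to\infty$ but $\NN(N,x)$ is bounded for almost all $x$.
\end{theorem}

We may also approximate at infinity and at several primes at once, with unrelated radii.

\begin{theorem}\label{thm3}
Let $D$ be a division algebra, $\OO$ a maximal order, and $\mathcal P$ a finite, possibly empty, set of primes. Let $\psi_\infty(\n)\ge0$ be arbitrary, and let $\psi_p$ be a $p$-adic radius function for each $p\in\mathcal P$. Suppose that
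\[\Psi(N)=\lambda\{\|w\|\le1\}\sum_{N\n\le N}\varphi(\n)\psi_\infty(\n)^d\prod_{p\in\mathcal P}\psi_p(\n)^d\]
tends to infinity. Then for almost all $x\in D_\infty\times\prod_{p\in\mathcal P}\OO_p$ the number of $\gamma\in D$ with
\[N\n(\gamma)\le N,\qquad\|x_\infty-\gamma\|\le\psi_\infty(\n(\gamma)),\qquad|x_p-\gamma|_p\le\psi_p(\n(\gamma))\quad(p\in\mathcal P)\]
is $\Psi(N)+O(\Psi(N)^{1/2}(\log\Psi(N))^5)$.
\end{theorem}

In both theorems the mean of the counting function is $O(\Psi(N))$, so there are almost surely finitely many solutions when $\Psi$ is bounded. The case that we have chiefly in view is the non-commutative one. For the Hurwitz order the approximants are the quotients $an^{-1}$ in which $a$ and $n$ have no common right factor, and the radius is an arbitrary function of $n\OO$. The points being approximated are real quaternions or, for odd $p$, matrices in $M_2(\Z_p)$.

The closest earlier results are the following. Dodson and Everitt \cite{DE} proved Khintchine's Theorem for quaternions, with monotonic radii. Nakada and Wagner \cite{NW} treated imaginary quadratic fields, and Palmer \cite{Palmer} all number fields, under Duffin and Schaeffer's extra hypothesis on the average size of $\varphi(\n)/N\n$. Oliveira \cite{Oliveira} proved Khintchine theorems for rationals confined to a ball in a second completion.

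Section \ref{latticesec} collects facts about lattices. In Section \ref{bilinearsec} we prove a bilinear inequality by the concentration argument of Green and Walker \cite{GW} and of Hauke, Vazquez Saez and Walker \cite{HVW}. Their integer valuations are replaced here by lattices, which are only partially ordered, and the argument is driven by a norm bound for Hecke operators. Section \ref{overlapsec} contains two overlap estimates. The first uses the Legendre sieve, as in \cite{KMY}, and the second uses Plancherel's theorem to treat all small primes together. The theorems are proved in Sections \ref{proofsec} and \ref{countsec}, where the classification of pairs by their large prime factors follows \cite{KM}. Section \ref{hausdorffsec} gives a consequence for Hausdorff measures.

\section{Zero divisors and lattices}\label{latticesec}
We first explain why zero divisors must be excluded.

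\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Choose non-zero $b,c\in\OO$ with $cb=0$. The elements $c/n$ with $p\nmid n$ represent infinitely many classes modulo $\OO$. Their denominators contain $b$ and have index prime to $p$. Hence there is a $\psi$, supported on ideals containing $b$, with $\psi(\n)\to0$ and $\Psi(N)\to\infty$. For every $\gamma\in\Omega$ with such a denominator, $\gamma b$ lies in the finite set $\OO\cap\Omega b$. If $\NN(N,x)$ is unbounded then $xb$ lies in this finite set too, and so $x$ lies in one of finitely many proper affine subspaces.
\end{proof}

From now on $D$ is a division algebra with centre $K$, and $\OO$ is maximal. Implied constants may depend on $D$, $\OO$, $\|\cdot\|$ and $\Omega$. For the structure theory used below see \cite{Reiner} and \cite{Weil}.

At a finite place $v$ of $K$ we have $D_v\cong M_n(\Delta)$ and $\OO_v\cong M_n(\OO_\Delta)$, where $\Delta$ is a local division algebra and $n^2\le d$. Let $q=q_v$ be the size of the residue field of $\Delta$. For all but finitely many $v$ we have $\Delta=K_v$. Give $D_v$ the Haar measure for which $\OO_v$ has measure one. A \emph{lattice} in $D_v$ is a compact open left $\OO_v$-submodule $\Lambda$, and $|\Lambda|$ is its measure. Every lattice has the form $\OO_vy$ with $y\in D_v^\times$. We put $|y|_v=|\OO_vy|$, which is the modulus of multiplication by $y$ on either side.

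Taking row spaces identifies our lattices with the $\OO_\Delta$-lattices in $\Delta^n$. A sublattice of colength $k$ then has index $q^{nk}$ in $D_v$. Let $a(\Lambda)\in\Z^n$ list the valuations of the diagonal entries of a triangular basis. By the Hermite normal form and duality, for $\mathbf k\in\Z_{\ge0}^n$,
\begin{equation}\label{hermite}
\begin{split}
\#\{\Lambda'\subseteq\Lambda:a(\Lambda')=a(\Lambda)+\mathbf k\}&=\textstyle\prod_iq^{(n-i)k_i},\\
\#\{\Lambda'\supseteq\Lambda:a(\Lambda')=a(\Lambda)-\mathbf k\}&=\textstyle\prod_iq^{(i-1)k_i}.
\end{split}
\end{equation}
This gives Hey's formula
\[\zeta_v(\sigma):=\sum_{\Lambda'\subseteq\Lambda}[\Lambda:\Lambda']^{-\sigma}=\sum_{\Lambda'\supseteq\Lambda}[\Lambda':\Lambda]^{-\sigma}=\prod_{i=0}^{n-1}(1-q^{i-n\sigma})^{-1}\qquad(\sigma>1-1/n).\]
The group $\OO_v^\times$ has measure $1/\zeta_v(1)$. The Mertens estimates for $K$ give, for $t\ge2$ and $0<\eps\le1$,
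\begin{equation}\label{mertens}
\prod_{q_v\le t}\zeta_v(1)\ll\log t,\qquad\sum_{q_v\le t}\frac{\log q_v}{q_v}\ll\log t,\qquad\sum_{q_v\ge t}q_v^{-1-\eps}\ll\eps^{-1}t^{-\eps}.
\end{equation}
Apart from finitely many Euler factors, $\prod_v\zeta_v(\sigma)$ is $\prod_{i<n}\zeta_K(n\sigma-i)$. The coefficients up to $t$ of the factor with $i=n-1$ have sum $O(t)$, and the other factors converge absolutely at $\sigma=1$. Therefore
\begin{equation}\label{idealcount}
\#\Big\{(\Lambda_v)_v:\Lambda_v\supseteq\OO_v,\ \prod_v|\Lambda_v|\le t\Big\}\ll t.
\end{equation}

A family $(\Lambda_v)$ with $\Lambda_v=\OO_v$ for almost all $v$ cuts out a left $\OO$-module $\Lambda\subset D$. It has covolume $1/|\Lambda|$ in $D_\infty$, where $|\Lambda|=\prod|\Lambda_v|$.

\begin{lemma}\label{pointlem}
A ball in $D_\infty$ of volume $h/|\Lambda|$ centred at $0$ contains $O(h)$ non-zero points of $\Lambda$. If $h\ge1$ then any ball of this volume contains $h+O(h^{1-1/d})$ points of $\Lambda$. The same is true for right modules.
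\end{lemma}
\begin{proof}
A non-zero $\gamma\in\Lambda$ is invertible, so $\OO\gamma\subseteq\Lambda$ has full rank. Its covolume is $O(\|\gamma\|^d)$, whence $\|\gamma\|\gg|\Lambda|^{-1/d}$. By Minkowski's second theorem $\Lambda$ has a basis of vectors of length $\asymp|\Lambda|^{-1/d}$, and both assertions follow.
\end{proof}

For two lattices in $D_v$ put $R(\Lambda,\Lambda')=[\Lambda+\Lambda':\Lambda]\,[\Lambda+\Lambda':\Lambda']$. This is at least $q_v$ unless $\Lambda=\Lambda'$.

\begin{lemma}\label{heckelem}
Let $s\ge\frac12-\frac1{4d}$. The matrix with entries $R(\Lambda,\Lambda')^{-s}$ off the diagonal and zeros on the diagonal has norm $O(q_v^{-1/4})$ on $\ell^2$.
\end{lemma}
\begin{proof}
Let $Z_{\mathbf k}$ be the $0$--$1$ matrix of the relation $\Lambda'\subseteq\Lambda$, $a(\Lambda')=a(\Lambda)+\mathbf k$, with rows indexed by $\Lambda$. Its row and column sums are given by \eqref{hermite}, so Schur's test gives $\|Z_{\mathbf k}\|\le q^{(n-1)|\mathbf k|/2}$, where $|\mathbf k|=\sum k_i$. Since $(n-1)/2-ns\le-1/4$, the matrix $Z=\sum_{\mathbf k}q^{-ns|\mathbf k|}Z_{\mathbf k}$ satisfies
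\[\|Z-I\|\le(1-q^{-1/4})^{-n}-1\ll q^{-1/4}.\]
The $(\Lambda,\Lambda')$ entry of $Z^*Z$ is a sum over the lattices containing both, in which $\Lambda+\Lambda'$ contributes $R(\Lambda,\Lambda')^{-s}$. Our matrix is thus dominated entrywise by $Z^*Z-I$.
\end{proof}

\section{A bilinear inequality}\label{bilinearsec}
By a \emph{place} we now mean a finite place of $K$ or the single symbol $\infty$. For $y\in D_\infty$ let $|y|_\infty$ be the volume of a ball of radius $\|y\|$. For a finite set of places $Q$ and $y,z\in D_Q=\prod_{v\in Q}D_v$ define, outside a null set,
\begin{gather*}
m_v=|\OO_vy_v+\OO_vz_v|\quad(v\ne\infty),\qquad m_\infty=\max\{|y_\infty|_\infty,|z_\infty|_\infty\},\\
H_Q=\prod_{v\in Q}m_v,\qquad|y|_Q=\prod_{v\in Q}|y_v|_v,\qquad R_v=R_v(y,z)=\frac{m_v^2}{|y_v|_v|z_v|_v}.
\end{gather*}
At a finite place $R_v=R(\OO_vy_v,\OO_vz_v)$. Below $C_0$ is a sufficiently large constant depending on $D$.

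\begin{lemma}\label{bilinearlem}
Let $0<\eps\le\frac1{4d}$ and $r=2/(1+\eps)$. Let $0\le\theta_v\le\frac1{8d}$ for $v\in Q$, and suppose that at the finite places $q_v^{\theta_v}\le3$ and $\sum\theta_v(\log q_v)/q_v\le A$. Assume that either
\begin{enumerate}
\item[(i)] $\infty\notin Q$ and $q_v^\eps\ge C_0\eps^{-5}$ for all $v\in Q$, or
\item[(ii)] $\eps=\frac1{4d}$.
\end{enumerate}
Then for all $X>0$ and all non-negative $f,g$ on $D_Q$,
\begin{equation}\label{bilinear}
\iint_{H_Q\le X}f(y)g(z)\prod_{v\in Q}R_v^{\theta_v}\,dy\,dz\ll_AX^{1-\eps}\|f\|_r\|g\|_r.
\end{equation}
\end{lemma}
\begin{proof}
Let $C(Q)$ be the best constant in \eqref{bilinear}, so that $C(\emptyset)=1$. The exponent conjugate to $r$ is $r'=2/(1-\eps)<3$. Normalize $\|f\|_r=\|g\|_r=1$.

\emph{Removing a place.} For finite $v\in Q$ let $\alpha_\Lambda$ and $\beta_\Lambda$ be the integrals of $f^r$ and $g^r$ over the points whose $v$-coordinate generates $\Lambda$. The generators of $\Lambda$ have measure at most $|\Lambda|$. Apply the definition of $C(Q\setminus v)$ with $X/|\Lambda+\Lambda'|$ in place of $X$, and then H\"older's inequality in $y_v$ and $z_v$. This shows that the pairs with $\OO_vy_v=\Lambda$ and $\OO_vz_v=\Lambda'$ contribute at most
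\begin{equation}\label{oneplace}
C(Q\setminus v)X^{1-\eps}R(\Lambda,\Lambda')^{-s}(\alpha_\Lambda\beta_{\Lambda'})^{1/r},\qquad s=\frac1{r'}-\theta_v\ge\frac12-\frac1{4d}.
\end{equation}
As $r<2$, the vectors $\alpha^{1/r}$ and $\beta^{1/r}$ have $\ell^2$ norm at most one. Lemma \ref{heckelem} gives $C(Q)\ll C(Q\setminus v)$. The same holds for $v=\infty$, on splitting $|y_\infty|_\infty$ and $|z_\infty|_\infty$ dyadically and using the matrix $(2^{-s|i-j|})$. Thus $C(Q)$ is finite, and (ii) follows from (i) by removing boundedly many places.

\emph{Concentration.} In case (i), replace $Q$ by a subset on which $C$ is largest. We may assume that it is non-empty. Choose $f,g,X$ for which the integral $I$ in \eqref{bilinear} is at least $(1-\delta)C(Q)X^{1-\eps}$, where $\delta=\min_{v\in Q}1/q_v$. Fix $v\in Q$. Choose $\Lambda_0$ to maximize $\alpha_\Lambda\beta_\Lambda$, and write $(\alpha_{\Lambda_0}\beta_{\Lambda_0})^{1/2}=1-\rho$. Each of $\alpha$ and $\beta$ then has mass at most $2\rho$ away from $\Lambda_0$. Since $C(Q\setminus v)\le C(Q)$, \eqref{oneplace} gives
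\[1-\delta\le\sum_{\Lambda,\Lambda'}R(\Lambda,\Lambda')^{-s}(\alpha_\Lambda\beta_{\Lambda'})^{1/r}.\]
The diagonal contributes at most $(1-\rho)^\eps\sum(\alpha_\Lambda\beta_\Lambda)^{1/2}\le1-\eps\rho$. Next,
\[\sum_{\Lambda\ne\Lambda_0}R(\Lambda_0,\Lambda)^{-sr'}\le\zeta_v(1-3\theta_v)^2-1\ll1/q_v,\]
so by H\"older's inequality the terms in which exactly one lattice is $\Lambda_0$ contribute $O(q_v^{-1/r'}\rho^{1/r})$. By Lemma \ref{heckelem} the remaining terms contribute $O(q_v^{-1/4}\rho^{2/r})$, which is at most $\eps\rho/2$. Hence $\eps\rho\ll q_v^{-1}+q_v^{-1/r'}\rho^{1/r}$, and so $\rho\ll\eps^{-3}/q_v$.

By \eqref{oneplace} and Lemma \ref{heckelem} again, the proportion of $I$ coming from pairs in which neither lattice is $\Lambda_0$ is $\ll\rho^{1+\eps}\ll\eps^{-4}q_v^{-1-\eps}$. By \eqref{mertens} these proportions have sum at most $1/2$ if $C_0$ is large. Multiplying $y$ and $z$ on the right by the same invertible element only rescales $X$ in \eqref{bilinear}, so we may assume that $\Lambda_0=\OO_v$ for every $v$. Half of $I$ now comes from pairs for which, at each $v$, one of $y_v,z_v$ is a unit. For these pairs
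\[H_Q=h(y)h(z),\qquad\prod R_v^{\theta_v}=W(y)W(z),\]
where $h(y)=\prod|\OO_v+\OO_vy_v|\ge1$ and $W(y)=\prod R_v(y,1)^{\theta_v}\ge1$.

\emph{The concentrated case.} We claim that
\begin{equation}\label{Wbound}
\int_{h(y)\le t}W(y)^3\,dy\ll_At^2.
\end{equation}
Put $\delta_v=\zeta_v(1-3\theta_v)-\zeta_v(1)\ll\theta_v(\log q_v)/q_v$, so that $\prod(1+\delta_v)\ll_A1$. Group the points $y$ according to the lattices $\Lambda_v=\OO_v+\OO_vy_v$. We have $R_v(y,1)=|\Lambda_v|[\Lambda_v:\OO_vy_v]$ and
\[\int_{\Lambda_v}[\Lambda_v:\OO_vy]^{3\theta_v}dy=|\Lambda_v|\frac{\zeta_v(1-3\theta_v)}{\zeta_v(1)}\le|\Lambda_v|(1+\delta_v).\]
The integral in \eqref{Wbound} is therefore $\ll_At\sum\prod_v\big(1+(|\Lambda_v|^{3\theta_v}-1)\big)$, summed over the families $\Lambda_v\supseteq\OO_v$ with $\prod|\Lambda_v|\le t$. Expand the product. Once the lattices at a subset $Q'$ are chosen, \eqref{idealcount} leaves $O(t/\prod_{v\in Q'}|\Lambda_v|)$ choices for the rest. So the sum is $\ll t\prod(1+\delta_v)$, which proves \eqref{Wbound}.

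Finally let $f_i$ and $g_i$ be the $L^r$ norms of $f$ and $g$ on $\{2^i\le h<2^{i+1}\}$. By \eqref{Wbound} and H\"older's inequality,
\[I\ll_A\sum_{2^{i+j}\le X}2^{(i+j)(1-\eps)}f_ig_j\ll X^{1-\eps},\]
because $\sum_{i+j=k}f_ig_j\le1$ for every $k$.
\end{proof}

\section{Overlap estimates}\label{overlapsec}
Let $\A$ be the adele ring of $D$ with the product measure, so that $\A/D$ has measure one. For integrable $f$ on $\A$ put
\[\Theta f(x)=\sum_{\gamma\in D}f(x-\gamma),\qquad\Var(f)=\int_{\A/D}\Big|\Theta f-\int_\A f\Big|^2.\]
Fix $0<\eta\le1$ and let $u$ be the following random linear map of $\A$, with independent components. At finite $v$ it is left multiplication by a uniform element of $\OO_v^\times$. At $\infty$ it is $\rho^{1/d}$ times a uniform orthogonal map, where $\rho$ is uniform in $[1,e^\eta]$. Define
\[\tilde f(w)=\mathbb E\,\rho^{-1}f(u^{-1}w).\]
Then $\tilde f$ is even, $\int\tilde f=\int f$, and $f\mapsto\tilde f$ does not increase the $L^1$ or $L^2$ norm. We use the same notation on partial products of the $D_v$.

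Let $S\ni\infty$ be a finite set of places. We regard a function $f$ on $D_S$ as a function on $\A$ by multiplying it by the indicator of $\prod_{v\notin S}\OO_v$. For $y,z\in D_S$ let $\sigma_{y_v}$ be the density of $u_vy_v$. It is uniform on $\OO_v^\times y_v$ for finite $v$, and on the shell $|y_\infty|_\infty\le|w|_\infty\le e^\eta|y_\infty|_\infty$ at $\infty$. Let $\beta(\Lambda)$ be the uniform probability density on $\Lambda$. Put $\kappa_v=\sigma_{y_v}*\sigma_{z_v}$ and, for finite $v$, $\Lambda_v=\OO_vy_v+\OO_vz_v$. For $v\notin S$ put $\Lambda_v=\OO_v$ and $\kappa_v=\beta(\OO_v)$. Unfolding gives, for $f\ge0$,
\begin{equation}\label{unfold}
\Var(\tilde f)=\|\tilde f\|_2^2+\iint f(y)f(z)(k(y,z)-1)\,dy\,dz,\qquad k(y,z)=\sum_{\gamma\in D\setminus0}\prod_v\kappa_v(\gamma).
\end{equation}
Define $k_t$ like $k$, but with $\kappa_v$ replaced by $\beta(\Lambda_v)$ whenever $q_v>t$. Let $L_t(y,z)$ be the sum of $1/q_v$ over the finite $v\in S$ with $q_v>t$ and $\OO_vy_v\ne\OO_vz_v$. In the next two lemmas $t$ is sufficiently large in terms of $D$, and all constants are independent of $S$.

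\begin{lemma}\label{sievelem}
For some constant $C$,
\[|k_t-1|\ll\eta^{-1}(\log t)^C\min\{1,H_S^{-1/\log t}\}.\]
If $L_t\le t^{-1/2}$ then also $|k-k_t|\ll\eta^{-1}t^{-1/3}$.
\end{lemma}
\begin{proof}
For a left module $\Lambda$ as in Lemma \ref{pointlem} let $h=m_\infty|\Lambda|$ and $G(\Lambda)=|\Lambda|^{-1}\sum_{\gamma\in\Lambda\setminus0}\kappa_\infty(\gamma)$. The function $\kappa_\infty$ is $O(1/\eta m_\infty)$ and is supported on a ball about $0$ of volume $O(m_\infty)$, so $G(\Lambda)\ll1/\eta$. It is also an average of translates of the uniform density on the larger shell, which is a difference of two balls. Thus $G(\Lambda)=1+O(\eta^{-1}h^{-1/d})$ for $h\ge1$. In all cases
\begin{equation}\label{Gbound}
|G(\Lambda)-1|\ll\eta^{-1}h^{-\theta}\qquad(0\le\theta\le1/d).
\end{equation}

Detect the generators of $\OO_vy_v$ by M\"obius inversion. The sublattices which occur correspond to the subspaces of $\mathbb F_q^n$. Those of codimension $j$ number $O(q^{j(n-j)})$, have index $q^{nj}$, and have M\"obius function $(-1)^jq^{j(j-1)/2}$. Hence $\sigma_{y_v}-\beta(\OO_vy_v)$ is a combination of the corresponding densities $\beta(\Lambda)$, with coefficients of sum zero and absolute sum $O(1/q)$. Since $\beta(\Lambda)*\beta(\Lambda')=\beta(\Lambda+\Lambda')$, we get
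\begin{equation}\label{expand}
\kappa_v=\beta(\Lambda_v)+\sum_{[\Lambda_v:\Lambda]\le q_v^d}c_v(\Lambda)\beta(\Lambda),\qquad\sum c_v(\Lambda)=0,\qquad\sum|c_v(\Lambda)|\ll\frac1{q_v}.
\end{equation}
If $\OO_vy_v=\OO_vz_v$ then the cross terms in the convolution vanish, and the last bound improves to $O(q_v^{-2})$.

Insert \eqref{expand} for $q_v\le t$. This writes $k_t$ as a combination of quantities $G(\Lambda)$ with coefficients of sum one. Now use \eqref{Gbound} with $\theta=0$ and with $\theta=1/\log t$. As $q_v^{d\theta}\le e^d$, each place costs a factor $1+O(1/q_v)$, and the first assertion follows from \eqref{mertens}. Inserting \eqref{expand} at all places writes $k-k_t$ as a combination of quantities $G(\Lambda)$ with coefficients of absolute sum $\ll(\log t)^C(e^{O(L_t+1/t)}-1)$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{plancherellem}
Suppose that $P=\{\infty\}\cup\{v:q_v\le t\}$ is contained in $S$, and let $Q=S\setminus P$. Fix $y_Q,z_Q\in D_Q$. Then for non-negative $g_1,g_2\in L^1\cap L^2(D_P)$,
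\[\Big|\iint g_1(y_P)g_2(z_P)(k_t(y,z)-1)\,dy_P\,dz_P\Big|\ll\frac{\log t}{\eta H_Q}\|g_1\|_2\|g_2\|_2.\]
\end{lemma}
\begin{proof}
Let $F_i=\tilde g_i\otimes\bigotimes_{v\notin P}\beta(\Lambda_v)$. By unfolding, the integral equals the covariance of $\Theta F_1$ and $\Theta F_2$ minus $\int F_1F_2$. The last term is at most $\|g_1\|_2\|g_2\|_2/H_Q$. So it suffices to show that $\Var(F)\ll(\log t)\|g\|_2^2/\eta H_Q$, where $F=F_i$ and $g=g_i$.

Let $\chi$ be the standard character of $\A/D$, formed with the reduced trace, and put $\widehat F(\xi)=\int F(w)\chi(\xi w)\,dw$. Then $\Var(F)=\sum_{\xi\in D\setminus0}|\widehat F(\xi)|^2$. As $t$ is large, $\OO_v$ is self-dual for $v\notin P$. For these $v$ the transform of $\beta(\Lambda_v)$ is the indicator of a right $\OO_v$-module $\Lambda_v^*$ of measure $1/|\Lambda_v|$. The transform of $\tilde g$ at $\xi$ is the average of $\widehat g$ over a set $U(\xi)\subset D_P$. This set is the product of the sets $\xi\OO_v^\times$ and of a shell for the dual Euclidean norm, with $\xi$ on its inner boundary and volume ratio $e^\eta$. By \eqref{mertens} it has measure $\gg\eta|\xi|_P/\log t$, and $|w|_P\asymp|\xi|_P$ on it. The Cauchy--Schwarz inequality gives
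\[\Var(F)\ll\frac{\log t}\eta\int_{D_P}\frac{|\widehat g(w)|^2}{|w|_P}\,\#\{\xi\in D\setminus0:w\in U(\xi),\ \xi\in\Lambda_v^*\text{ for }v\notin P\}\,dw.\]
Every $\xi$ counted here has $\|\xi\|\ll\|w_\infty\|$ and $\xi\in w_v\OO_v$ for finite $v\in P$. By Lemma \ref{pointlem} for right modules there are $O(|w|_P/H_Q)$ of them. Plancherel's theorem on $D_P$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{proofsec}
Both theorems rest on the following variance estimate.

\begin{lemma}\label{variancelem}
Let $f:\A\to[0,1]$ be a Borel function with $V=\int f<\infty$, and let $T\ge\max\{2,V,1/\eta\}$. Then $\Var(\tilde f)\ll\eta^{-1}V(\log T)^{9/2}$.
\end{lemma}
\begin{proof}
We may assume that $T$ is large. Put
\[t_0=\exp((\log T)^{7/6}),\qquad X=t_0^{5\log T},\qquad Y=X^{2\log t_0}.\]
By approximation in $L^1$ and Fatou's lemma we may assume that $f$ is a function on $D_S$, where $S$ contains $P=\{\infty\}\cup\{v:q_v\le t_0\}$. Let $Q=S\setminus P$. We must bound the double integral in \eqref{unfold}. We measure sets of pairs by $f(y)f(z)\,dy\,dz$, and we note that pairs on which the kernel is $O(1/T)$ contribute $O(V)$.

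\emph{Bad pairs.} Call $(y,z)$ bad if $L_t>t^{-1/2}$ for some $t=2^jt_0$ with $j\ge0$. This depends only on $(y_Q,z_Q)$. Take the largest such $t$ and apply Lemma \ref{sievelem} with $2t$. If $H_S>\exp(t^{1/4})$ then $|k-1|\ll Tt^{-1/3}\ll1/T$. Otherwise $|k-1|\ll T(\log t)^C$. Apply Lemma \ref{bilinearlem}(ii) with $\theta_v=t/(q_v\log q_v)$ for $q_v>t$ and $\theta_v=0$ elsewhere. Then $A\ll1$ and $\prod R_v^{\theta_v}\ge e^{tL_t}$, so the pairs of the second kind have measure $\ll\exp(t^{1/4}-t^{1/2})TV$. Summing over $t$, the bad pairs contribute $O(V)$. On the remaining pairs we may replace $k$ by $k_{t_0}$, at a cost of $O(V)$.

\emph{Far pairs.} Call $(y,z)$ near if both $H_Q|y|_P$ and $H_Q|z|_P$ lie in $[Y^{-2},Y]$, and far otherwise. Write $R_P=\prod_{v\in P}R_v$. Both of these numbers lie in $[H_S/R_P,H_S]$, so a far pair satisfies one of
\[H_S>X;\qquad H_S<1/X;\qquad H_S\le X\ \text{ and }\ R_P>Y.\]
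In the first case $|k_{t_0}-1|\ll1/T$ by Lemma \ref{sievelem}. In the other two, Lemma \ref{bilinearlem}(ii) with $\theta_v=1/\log t_0$ on $P$ and $\theta_v=0$ on $Q$ shows that the pairs have measure $\ll X^{-3/4}TV$. Since $|k_{t_0}-1|\ll T(\log t_0)^C$, the far pairs contribute $O(V)$.

\emph{Near pairs.} Fix $y_Q,z_Q$. Let $g_1,g_2$ be the restrictions of $f(\cdot,y_Q)$ and $f(\cdot,z_Q)$ to the range of $|\cdot|_P$ just described, and let $b_i=\int g_i\ge\|g_i\|_2^2$. By Lemmas \ref{sievelem} and \ref{plancherellem} the integral over $y_P,z_P$ is
\[\ll\eta^{-1}\min\Big\{(\log t_0)^Cb_1b_2,\ \frac{\log t_0}{H_Q}(b_1b_2)^{1/2}\Big\}\ll\frac{\log t_0}\eta H_Q^{\eps-1}(b_1b_2)^{1/r},\]
where $\eps=1/\log T$ and $r=2/(1+\eps)$. Let $a_j(y_Q)$ be the integral of $f(\cdot,y_Q)$ over $Y^{-2}\le2^j|y|_P\le2Y$. If $2^{j-1}<H_Q\le2^j$ then $b_1\le a_j(y_Q)$ and $b_2\le a_j(z_Q)$. Since $t_0^\eps=\exp((\log T)^{1/6})\ge C_0\eps^{-5}$, Lemma \ref{bilinearlem}(i) applies to the functions $a_j^{1/r}$, with all $\theta_v=0$. The near pairs which are not bad therefore contribute
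\[\ll\frac{\log t_0}\eta\sum_{j\in\Z}\Big(\int a_j\Big)^{1+\eps}\ll\frac{\log t_0}\eta V^{1+\eps}\log Y\ll\eta^{-1}V(\log T)^{9/2}.\qedhere\]
\end{proof}

We pass to almost sure statements by the Rademacher--Menshov argument, in a form which allows large individual terms.

\begin{lemma}\label{rmlem}
Let $\alpha\ge1/2$, and let $0=Z_0\le Z_1\le\cdots$ be random variables. Let $\Psi(N)$ be non-decreasing and unbounded, with $\Psi(0)=0$, and put $E_N=Z_N-\Psi(N)$. If
\[\|E_N-E_{N'}\|_2^2\ll(1+\Psi(N)-\Psi(N'))^{2\alpha}(\log(2+\Psi(N)))^{13/2}\qquad(N'<N),\]
then almost surely $E_N\ll\Psi(N)^\alpha(\log\Psi(N))^5$ for large $N$.
\end{lemma}
\begin{proof}
For each integer $i$ mark the first and last $N$, if any, with $\Psi(N)\in[i,i+1)$. By monotonicity it suffices to treat marked $N$. There are $O(2^j)$ of them with $\Psi(N)\le2^j$. Enumerate them, and split each initial segment of the enumeration into $O(j)$ dyadic blocks. For each block length, the squared norms of the increments of $E$ have sum $\ll2^{2\alpha j}j^{13/2}$. By the Cauchy--Schwarz inequality $\|\max|E_N|\|_2^2\ll2^{2\alpha j}j^{17/2}$. So the maximum exceeds $2^{\alpha j}j^5$ with probability $O(j^{-3/2})$, and the Borel--Cantelli Lemma applies.
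\end{proof}

Let $\widehat\OO=\prod_v\OO_v$. The finite adeles modulo $\widehat\OO$ are identified with $D/\OO$, so every finite adele has a denominator. It is unchanged by left multiplication by $\widehat\OO^\times$. Let $B_\n$ be the set of finite adeles $w$ with denominator $\n$ and with $|w_p|_p\le\psi_p(\n)$ for $p\in\mathcal P$. These sets are disjoint and left $\widehat\OO^\times$-invariant, and $B_\n$ has measure $\varphi(\n)\prod_p\psi_p(\n)^d$. For $x\in\widehat\OO$ we have $x-\gamma\in B_\n$ exactly when $\n(\gamma)=\n$ and $|x_p-\gamma|_p\le\psi_p(\n)$ for $p\in\mathcal P$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $f$ be the indicator of the union of the sets $\{\|w\|\le\psi_\infty(\n)\}\times B_\n$ over $N'<N\n\le N$. Then $V=\int f=\Psi(N)-\Psi(N')$, and on $D_\infty\times\widehat\OO$ the function $\Theta f$ counts the solutions in this range. By Lemma \ref{rmlem} it is enough to prove that
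\begin{equation}\label{ballvar}
\Var(f)\ll(1+V)(\log(2+V))^{13/2}.
\end{equation}
Let $T_\tau$ dilate the real coordinate so as to multiply volumes by $e^\tau$, and let $A_j=2^j\int_0^{2^{-j}}T_\tau\,d\tau$. If $g$ is invariant under orthogonal maps and under $\widehat\OO^\times$, then $A_jg$ is a bounded multiple of $\tilde g$, taken with $\eta=2^{-j}$. Also
\[A_{j-1}f-A_jf=\tfrac12A_j(T_{2^{-j}}f-f),\]
and $T_{2^{-j}}f-f$ is an indicator function with integral $O(2^{-j}V)$. Choose $J$ with $2^J\asymp2+V$. By Lemma \ref{variancelem} and the triangle inequality,
\[\Var(A_Jf)\ll(J+1)^2V(\log(2+V))^{9/2}.\]
The same bound holds for $f^-=T_{-2^{-J}}f$. Now $A_Jf^-\le f\le A_Jf$, and the outer functions have integrals $V+O(1)$. This proves \eqref{ballvar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Here the real coordinate is fixed, so a further step is needed. Take $\mathcal P=\{p\}$ and $\psi_p=\psi$. Let $B$ be the union of the $B_\n$ with $N'<N\n\le N$, and let $V$ be its measure. For $x\in\OO_p$ define a signed measure on $D_\infty$ by
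\[\nu_x=\sum_{\gamma:\,x-\gamma\in B}\delta_\gamma-V\lambda,\]
where $x$ is regarded as a point of $\widehat\OO$. Let $g$ be the indicator of the unit ball. Put $\phi=\tilde g/\int g$, with $\eta=1$, and $\phi_j(w)=2^{jd}\phi(2^jw)$. Lemma \ref{variancelem}, applied to the indicator of $\{\|w\|\le2^{-j}\}\times B$, gives
\begin{equation}\label{noise}
\int_{\OO_p}\int_{\mathcal K}|\nu_x*\phi_j|^2\,d\lambda\,dx\ll_{\mathcal K}2^{jd}V(\log(2+V))^{9/2}
\end{equation}
for every bounded $\mathcal K\subset D_\infty$.

Let $f$ be the indicator of a convex subset of a fixed ball. Then
\[f*\phi_J=f*\phi_0*\cdots*\phi_J+\sum_{j=1}^J(f-f*\phi_{j-1})*\phi_j*\cdots*\phi_J.\]
The function $f-f*\phi_{j-1}$ is bounded, and is supported within $O(2^{-j})$ of the boundary of the convex set. Thus $f*\phi_J=\sum_{j=0}^Jg_j*\phi_j$, where the $g_j$ have uniformly bounded support and $\|g_j\|_2^2\ll2^{-j}$. By \eqref{noise} and the Cauchy--Schwarz inequality,
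\[\Big\|\int f*\phi_J\,d\nu_x\Big\|_{L^2(\OO_p)}\ll(J+1)2^{J(d-1)/2}V^{1/2}(\log(2+V))^{9/4}.\]
Apply this to inner and outer parallel bodies of $\Omega$, at a distance $O(2^{-J})$ for which the two functions $f*\phi_J$ enclose the indicator of $\Omega$. Their integrals are $\lambda(\Omega)+O(2^{-J})$. Taking $2^J\asymp(2+V)^{1/(d+1)}$ gives
\begin{equation}\label{fibrevar}
\int_{\OO_p}|\NN(N,x)-\NN(N',x)-\lambda(\Omega)V|^2dx\ll(1+V)^{2d/(d+1)}(\log(2+V))^{13/2},
\end{equation}
and Lemma \ref{rmlem} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{countsec}
In this section $D=\Q$, $\Omega=[-1,1]$, and $q$ denotes a prime. If $p\mid n$ then $\E_n$ is empty or equal to $\Z_p$, and it contributes equally to $M$ and $\Psi$. So we may assume that $\psi$ is a $p$-adic radius function with $\psi(1)=0$. Put $\ell_n=\varphi(n)\psi(n)$. The next lemma covers the range in which the balls overlap. Its use of factorial moments goes back to the work of Hooley on reduced residues and of Gallagher on primes in short intervals.

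\begin{lemma}\label{mediumlem}
Suppose that $\psi(n)\ge1/2n$ whenever $\psi(n)\ne0$, that $\ell_n$ is bounded, and that $\Phi(N)=\sum_{n\le N}\ell_n\to\infty$. Then $M(N,x)\sim\Psi(N)$ for almost all $x$.
\end{lemma}
\begin{proof}
We consider only $n$ with $\psi(n)\ne0$, and we let constants depend on $\sup\ell_n$. Fix $\tau\in[1/2,2]$, put $C_n=[-\tau,\tau]\times B_{n\Z}$, and let $F_n=\Theta1_{C_n}$. At a point of $\R\times\widehat\Z$ with real coordinate $w$ and $p$-adic coordinate $x$, this counts the reduced fractions with $|w-a/n|\le\tau$ and $|x-a/n|_p\le\psi(n)$.

\emph{Moments.} Any rational difference of two points of $C_n$ is an integer multiple of $1/n\psi(n)$. Hence
\[(F_n)_i:=F_n(F_n-1)\cdots(F_n-i+1)=\sum_\h\Theta1_{C_{n,\h}},\qquad C_{n,\h}=\bigcap_{a=1}^i\Big(C_n+\frac{h_a}{n\psi(n)}\Big),\]
where $h_1=0,h_2,\ldots,h_i$ are distinct integers of modulus at most $J=4n\psi(n)$. The set $C_{n,\h}$ is the product of a subinterval of $[-2,2]$ and a set of measure
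\[b_{n,\h}=n\psi(n)\prod_{q\mid n}\Big(1-\frac{\nu_q}q\Big)\le n\psi(n)\prod_{q\mid n}\Big(1-\frac1q\Big)^{\nu_q},\]
where $\nu_q$ is the number of classes modulo $q$ occupied by $\h$. Let $g(h)=\prod_{q\mid h,\,q>i}(1-1/q)^{-1}$. Adjoining $h_a$ to $h_1,\ldots,h_{a-1}$ multiplies the last product by
\[\ll\frac{\varphi(n)}n(\log2i)\prod_{b<a}g(h_a-h_b).\]
By H\"older's inequality, the sum over $h_a$ of the product over $b$ is at most
\[\sum_{0<|h|\le2J}g(h)^i\le4J\prod_{q>i}(1+O(i/q^2))\ll J.\]
Thus, with an absolute constant $C_1$,
\begin{equation}\label{moments}
\frac14\int(F_n)_i\le\sum_\h b_{n,\h}\le(C_1\ell_n\log2i)^i.
\end{equation}

\emph{Correlations.} Let $m\ne n$ and $X=[m,n]\max\{\psi(m),\psi(n)\}$. Our lower bound on $\psi$ gives
\begin{equation}\label{height}
2\le\max\{m,n\}/(m,n)\le2X.
\end{equation}
Let $C=C_{m,\h}$ and $C'=C_{n,\h'}$, with $b=b_{m,\h}$ and $b'=b_{n,\h'}$ non-zero. The set $C$ can meet $C'+\gamma$ only if $\gamma=c/X$ with $c\in\Z$. Computing the measure of the intersection place by place,
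\begin{equation}\label{corr}
\int\Theta1_C\,\Theta1_{C'}=\frac{bb'}X\sum_{c\in\Z}W(c/X)\prod_{q\mid mn}\rho_q(c).
\end{equation}
Here $W$ is the overlap function of the two intervals, which is unimodal, at most $4$, and supported in $[-4,4]$. Each $\rho_q$ is a non-negative function on $\Z/q\Z$ of mean one.

If $q\mid mn/(m,n)^2$ then $\rho_q$ is the normalized indicator of the complement of at most $i$ classes. So $e_q:=\sum_{c\bmod q}|\rho_q(c)-1|\le2i$. For the other $q\mid mn$, $\rho_q(c)$ is proportional to the number of classes which avoid all of the integers $z_a$ and $z'_{a'}+c$, where $z_a=Xh_a/m\psi(m)$ and $z'_{a'}=Xh'_{a'}/n\psi(n)$. Writing $\Pi(c)=\prod_{a,a'}(c+z'_{a'}-z_a)$, we get
\[\rho_q(c)=1+O_i(q^{-2})+O_i(q^{-1}1_{q\mid\Pi(c)}),\qquad e_q\ll_i1/q.\]
A term of \eqref{corr} with $\Pi(c)=0$ vanishes, because $C_m$ and $C_n$ are disjoint. In any other non-zero term $0<|\Pi(c)|\le(12X)^{i^2}$, so $\Pi(c)$ has $O_i(1)$ prime factors exceeding $2X$. By \eqref{height} the primes $q>2X$ therefore contribute a factor at most $1+O_i(1/X)$.

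For the remaining primes expand $\prod(1+(\rho_q-1))$. Every non-constant term is periodic with mean zero, and its partial sums are bounded by the corresponding product of the $e_q$. Partial summation and the divisor bound give
\[\sum_cW(c/X)\prod_{q\mid mn,\,q\le2X}\rho_q(c)-X\int W\ll\prod_{q\mid mn,\,q\le2X}(1+e_q)\ll_iX^{1/2}.\]
The product of the measures of $C$ and $C'$ is $bb'\int W$. Summing over $\h,\h'$ and using \eqref{moments}, we conclude that
\[\int(F_m)_i(F_n)_i\le\int(F_m)_i\int(F_n)_i+O_i(\ell_m\ell_nX^{-1/2}).\]

\emph{Strong law.} We have $\int(F_n)_i^2\ll_i\ell_n$ by \eqref{moments}, since $(F)_i^2$ is a linear combination of $(F)_i,\ldots,(F)_{2i}$. By \eqref{height}, for each $n$ there are $O(t^2)$ values of $m$ with $X\le t$. The variance of $\sum_{n\le N}(F_n)_i$ is thus $\ll_it^2\Phi+t^{-1/2}\Phi^2$, which is $O_i(\Phi^{9/5})$ for $t=\Phi^{2/5}$. Apply the Borel--Cantelli Lemma at the first $N$ with $\Phi(N)\ge j^6$, for $j=1,2,\ldots$, and use monotonicity in between. For every $i$ this gives
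\[\sum_{n\le N}\Big((F_n)_i-\int(F_n)_i\Big)=o(\Phi(N))\quad\text{almost everywhere.}\]
The Bonferroni inequalities state that
\[\Big|1_{F\ge1}-\sum_{1\le j<i}(-1)^{j-1}\frac{(F)_j}{j!}\Big|\le\frac{(F)_i}{i!},\]
and by \eqref{moments} the ratio $\int(F_n)_i/(i!\,\ell_n)$ tends to zero as $i\to\infty$, uniformly in $n$. If $\pi_n(\tau)$ is the measure of $\{F_n\ge1\}$, it follows that almost everywhere
\begin{equation}\label{slln}
\#\{n\le N:F_n\ge1\}=\sum_{n\le N}\pi_n(\tau)+o(\Phi(N)).
\end{equation}

\emph{Fixing the real coordinate.} Given $0<\delta\le1/2$, Fubini's theorem provides $w$ with $|w|\le\delta$ such that \eqref{slln} holds for almost all $x$ and for $\tau=1\pm\delta$. These two counts enclose $M(N,x)$, and $|\pi_n(1\pm\delta)-\pi_n(1)|\le2\delta\ell_n$. Letting $\delta\to0$ along a sequence, we get
\[M(N,x)=\sum_{n\le N}\pi_n(1)+o(\Phi(N))\]
for almost all $x$. Since $M\le\NN$, \eqref{fibrevar} shows that $M(N,\cdot)/\Phi(N)$ is bounded in $L^2$. We may therefore integrate, and obtain $\Psi(N)=\sum_{n\le N}\pi_n(1)+o(\Phi(N))$. Finally $\pi_n(1)\ge(\int F_n)^2/\int F_n^2\gg\ell_n$, and the lemma follows.
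\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\psi(n)<1/2n$ then the $2\varphi(n)$ balls in $\E_n$ are disjoint. When this holds for all $n$ we have $M=\NN$ almost everywhere, and Theorem \ref{thm2}(i) gives the second assertion.

In general fix $0<\delta\le1/2$. By \eqref{fibrevar} for a single denominator and Chebyshev's inequality, there is an $\ell\ge p$ such that $\mu_p(\E_n)\ge1-\delta$ for every radius with $\varphi(n)\psi(n)>\ell/p$. Divide the integers into three classes: those with $\psi(n)<1/2n$, those with $\ell_n>\ell$, and the rest. A class on which $\sum\mu_p(\E_n)$ converges contributes $O(1)$ to $\Psi$ and, almost surely, to $M$. Otherwise the first and third classes satisfy the asymptotic formula, by the previous paragraph and Lemma \ref{mediumlem}.

On the second class, divide $\psi(n)$ by a power of $p$ so that $\ell/p<\ell_n\le\ell$, and apply Lemma \ref{mediumlem} to the resulting smaller sets. If the class has $Z$ elements up to $N$, then its contributions to $M(N,x)$ and to $\Psi(N)$ both lie between $(1-\delta-o(1))Z$ and $Z$. As $Z\le2\Psi(N)$, we find that
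\[\limsup_{N\to\infty}|M(N,x)/\Psi(N)-1|\le2\delta\]
almost everywhere. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Hausdorff measure generalizations}\label{hausdorffsec}
Let $f$ be a dimension function with $f(r)/r^d$ monotonic. In $\OO_p\cong\Z_p^d$ the Mass Transference Principle of Beresnevich and Velani \cite[Theorem 3]{BV} reads as follows. If $r_i\to0$ and $\limsup B(x_i,f(r_i)^{1/d})$ has full Haar measure, then $\limsup B(x_i,r_i)$ has Hausdorff $f$-measure $\HH^f(\OO_p)$. We apply it in the manner of \cite[Section 6]{Haynes}.

\begin{theorem}
In the setting of Theorem \ref{thm2}(i), let $\psi$ be any $p$-adic radius function with $\psi(\n)\to0$. Let $W$ be the set of $x$ for which $\NN(N,x)$ is unbounded. Then $\HH^f(W)=\HH^f(\OO_p)$ if $\sum_\n\varphi(\n)f(\psi(\n))$ diverges, and $\HH^f(W)=0$ otherwise.
\end{theorem}
\begin{proof}
The set $\Omega$ contains $O(\varphi(\n))$ elements with denominator $\n$, so in the convergent case the balls about them give the required covers. In the divergent case round $\min\{1,f(\psi(\n))^{1/d}\}$ down to a $p$-adic radius function. Theorem \ref{thm2}(i) for this function verifies the hypothesis of the Mass Transference Principle.
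\end{proof}

\section{Final Remarks}
We have shown that the asymptotic formula sought in \cite{Haynes} holds for every $\psi$, and that the $p$-adic Duffin--Schaeffer law characterizes division algebras. We have not tried to optimize the powers of the logarithm. Two questions about the exponents are left open.
\begin{itemize}
\item[(i)] For unrestricted $\psi$ our proof of Theorem \ref{thm1} gives no rate. Is the error always $O(\Psi(N)^{1/2+\eps})$?
\item[(ii)] For $d>1$, what is the smallest exponent which can replace $d/(d+1)$ in Theorem \ref{thm2}, and how does it depend on $\Omega$?
\end{itemize}

\end{document}
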